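\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bm}{\mathbf m}

\begin{document}

\title{Anomalous and extremal regimes for one-dimensional\\
many-electron Mott variable-range hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
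The Mott random walk is a mean-field substitute for a system of hopping
electrons that obey the exclusion principle. We study the system itself, in one
dimension and far from equilibrium. In the polynomially subdiffusive regime, we
show that the density converges to the solution of an explicit nonlinear random
equation, and that the path of a typical electron converges to a blocking
process whose barriers respond to the density. The steady current between two
reservoirs has a random limit, which is almost surely not antisymmetric: the
wire rectifies on the macroscopic scale. In the extremal regime, we show that a
typical electron has the same kind of limit as the Mott random walk.
\end{abstract}

\section{Introduction}

Low-temperature conduction in a strongly disordered solid is carried by
electrons that hop between localised states, each of which holds at most one
electron \cite{AHL,MA}. Because the states have random energies, the resulting
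exclusion process is of non-gradient type, and its density satisfies no closed
equation. It is therefore customary to make a mean-field approximation, which
replaces the system by a single particle, the Mott random walk \cite{FSS}. In
one dimension this walk is well understood. Caputo and Faggionato \cite{CF}
determined when it is subdiffusive, and Croydon, Fukushima and Junk found its
scaling limits in the polynomially subdiffusive regime \cite{CFJ1} and in the
extremal regime \cite{CFJ2}. In both, the motion is governed by blocking at
unusually wide gaps. The purpose of this article is to dispense with the
approximation in these two regimes, and to find out what the electrons
themselves do.

Let us describe the model. A wire consists of sites $1,\dots,n$ at positions
$\omega_1<\dots<\omega_n$. The gaps $g_i:=\omega_{i+1}-\omega_i$ are independent
exponential variables of rate $\rho>0$. Independently of these, the sites have
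i.i.d.\ energies $E_i\in[-1,1]$. We fix an inverse temperature $\beta\geq0$, put
$q_i:=e^{-\beta E_i}$, and write $\nu$ for the law of $q_i$. Each site holds at
most one electron, and an electron at $i$ hops to a vacant site $j$ at the
Miller--Abrahams rate
\[
c_{ij}\,e^{-\beta(E_j-E_i)_+}=c_{ij}\frac{q_i\wedge q_j}{q_i},
\qquad c_{ij}:=\exp\left(-|\omega_i-\omega_j|^\alpha\right).
\]
This defines the \emph{closed} wire. In the \emph{open} wire there are also
reservoirs with activities $a,b\in(0,\infty)$: the sites $1$ and $n$ are emptied
at rate one, and are filled at rates $aq_1$ and $bq_n$, respectively. We write
$\eta_i(t)\in\{0,1\}$ for the occupation variables. The closed wire is
reversible for each Fermi--Dirac measure $\mu_z$, $z>0$, under which the
$\eta_i$ are independent with means $zq_i/(1+zq_i)$. The density that
corresponds to activity $z$ is
\[
M(z):=\int\frac{zq}{1+zq}\,\nu(\mathrm dq).
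\]
We denote the inverse of $M$ by $z(\cdot)$, and set $\chi(m):=z(m)/m$, which
extends to a smooth positive function on $[0,1)$. Positions will be measured by
site labels; this differs from physical distance asymptotically by the factor
$\rho$.

We begin with the anomalous regime, $\alpha=1$ and $\rho<1$. Let $\mathfrak D$
be the law of the Dirichlet process with parameter $\rho\nu$ \cite{Fer}, that
is, of the random probability measure with Poisson--Dirichlet$(\rho)$ weights at
i.i.d.\ locations of law $\nu$. The limiting environment is a Poisson process of
\emph{barriers} $(x_k,w_k,\pi_k^-,\pi_k^+)_{k\geq1}$, with $x_k\in(0,1)$ and
$w_k>0$, of intensity
\begin{equation}\label{intensity}
\mathrm dx\otimes\frac{e^{-2\gamma\rho}}{\Gamma(1+\rho)^2}\,
\rho w^{-1-\rho}\mathrm dw\otimes\mathfrak D\otimes\mathfrak D,
\end{equation}
where $\gamma$ is Euler's constant. Almost surely, the $x_k$ are dense and
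$\sum_kw_k<\infty$. One should think of $w_k$ as the resistance of a gap, and of
$\pi_k^\pm$ as describing the states available for tunnelling on its two sides.
With $\pi_k:=\pi_k^-\otimes\pi_k^+$, we define, for densities $u,v\in[0,1)$,
\begin{equation}\label{kappa}
\kappa_k(u,v):=\int\frac{(q\wedge q')\,\pi_k(\mathrm dq,\mathrm dq')}
{(1+z(u)q)(1+z(v)q')},\qquad
\Phi_k(u,v):=\kappa_k(u,v)\left(z(u)-z(v)\right).
\end{equation}
The function $\Phi_k$ extends smoothly to $[0,1]^2$.

The limiting profiles vary only by jumping at barriers. Let $\cH$ be the space
of functions on $[0,1]$ of the form $u(x)=u(0)+\sum_{x_k\leq x}\Delta_ku$ for
which
\[
\cE(u):=\sum_k\frac{(\Delta_ku)^2}{w_k}<\infty,
\]
and write $u_k^-$, $u_k^+$ for the left and right limits of $u$ at $x_k$. A
\emph{test function} is an element $G$ of $\cH$ with finitely many jumps, which
for the open wire must also satisfy $G(0)=G(1)=0$. We say that a bounded family
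$(u_t)_{t\geq0}$ is \emph{transported by the currents} $(J_k(t))$ if $u_t\in\cH$
for almost every $t$, $\cE(u_t)$ is locally integrable on $[0,\infty)$, and
\begin{equation}\label{conservation}
\langle u_t,G\rangle=\langle u_0,G\rangle+\int_0^t\sum_kJ_k(s)\Delta_kG\dd s
\end{equation}
for all $t$ and all test functions, where $\langle\cdot,\cdot\rangle$ is the
inner product of $L^2[0,1]$. A solution of the \emph{density equation} is a
$[0,1]$-valued family $m$ that is transported by
\begin{equation}\label{densityeq}
J_k=w_k^{-1}\Phi_k(m_k^-,m_k^+),
\end{equation}
and which, for the open wire, has boundary values $M(a)$ at $0$ and $M(b)$ at
$1$ at almost every time.

Proposition~\ref{coupling} constructs the barriers and the environments for all
$n$ on one probability space. Our theorems hold for almost every realisation of
this coupling, with convergence in probability referring to the initial
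configuration and the dynamics. In particular, they give convergence in
distribution under the annealed law. The first concerns the rescaled density
\[
m^n_t(x):=\eta_{\lceil nx\rceil}\left(n^{1+1/\rho}t\right).
\]
Densities are always given the weak topology of $L^2[0,1]$.

\begin{theorem}\label{thm:density}
Let $\alpha=1$ and $\rho<1$, and let the wire be closed or open. Suppose that
$m_0^n$ converges in probability to a profile $m_0$. Then the density equation
has a unique solution $m$ started from $m_0$, and $m^n\to m$ in probability,
uniformly on compact time intervals.
\end{theorem}

Our principal result describes the individual electrons. Given $m$, we say that
$p$ solves the \emph{electron equation} if it is transported by
\begin{equation}\label{electroneq}
J_k=w_k^{-1}\kappa_k(m_k^-,m_k^+)\left(\chi(m_k^-)p_k^--\chi(m_k^+)p_k^+\right).
\end{equation}
We write $(X_t)_{t\geq0}$ for the path of an electron.

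\begin{theorem}\label{thm:electron}
Let $\alpha=1$ and $\rho<1$, and let the wire be closed. Suppose that
$m^n_0\to m_0\neq0$ in probability, and that the initial laws are stochastically
dominated by $\mu_{z_*}$ for some $z_*<\infty$. Then the empirical distribution,
over all electrons, of the paths
\[
\left(n^{-1}X_{n^{1+1/\rho}t}\right)_{t\geq0}\in D([0,\infty),[0,1])
\]
converges in probability to the law of a continuous Markov process $Z$. This law
is characterised by the following two properties.
\begin{enumerate}
\item[(i)] The density of $Z_0$ is proportional to $m_0$.
\item[(ii)] If $A=\{Z_{s_1}\in B_1,\dots,Z_{s_r}\in B_r\}$, where the $B_j$ are
intervals and $s_j\leq s$, then the measures $P(A,\,Z_t\in\cdot)$, $t\geq s$,
have densities $p_t$ that solve the electron equation from time $s$.
\end{enumerate}
\end{theorem}

\begin{rem}
If $m_0$ is a constant, then so is $m$, and the electron equation is the heat
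equation for the resistances $w_k/(\chi(m)\kappa_k(m,m))$. These are the jumps
of a $\rho$-stable subordinator, and so $Z$ is the blocking process of
\cite{CFJ1,KK}, reflected at $0$ and $1$. Thus, in equilibrium, an electron has
the scaling limit that the Mott random walk predicts. In general,
\eqref{densityeq} is the current one would compute by treating the occupation
variables around the gap as independent. In this sense the mean-field
approximation is asymptotically exact when $\rho<1$, at every positive
temperature. For situations in which the neglected correlations matter, see
\cite{SB}.
\end{rem}

The next result concerns the quantity that is measured in a wire. Let
$\cJ_n(a,b)$ be the mean current, from left to right, in the stationary state of
the open wire.

\begin{theorem}\label{thm:current}
Let $\alpha=1$ and $\rho<1$, and fix $a,b\in(0,\infty)$.\\
(a) The density equation has a unique time-independent solution $\bar m$, and
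\[
n^{1/\rho}\cJ_n(a,b)\to\cJ(a,b):=
\frac{a-b}{\sum_kw_k/\kappa_k(\bar m_k^-,\bar m_k^+)}.
\]
(b) If $a\neq b$ and $\nu$ is not a point mass, then $\cJ(a,b)\neq-\cJ(b,a)$
almost surely.
\end{theorem}

\begin{rem}
Any macroscopic law under which the current is proportional to the gradient of a
function $F$ of the density gives a steady current proportional to
$F(M(a))-F(M(b))$. This remains true if the gradient is taken with respect to a
singular resistance measure, as in \cite{FJL,FL}. Part (b) shows that no such
law holds here. Asymmetric currents in related hopping models have been
discussed in the physics literature, see \cite{EKMN,SA}.
\end{rem}

We turn to the extremal regime, $\alpha>1$, in which $\rho>0$ is arbitrary. The
limiting environment is now a Poisson process $(x_k,v_k)_{k\geq1}$ on
$(0,1)\times(0,\infty)$ of intensity $v^{-2}\mathrm dx\dd v$, labelled so that
$v_1>v_2>\cdots$. Let $I_t(x)$ be the component of
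$[0,1]\setminus\{x_k:v_k>t\}$ that contains $x$, and, for $nt>1$, put
\[
T_n(t):=n\exp\left(\left(\rho^{-1}\log(nt)\right)^\alpha\right).
\]
For $\rho=1$ this is the time scale of \cite{CFJ2}, and the following is the
many-electron counterpart of the results obtained there in zero field.

\begin{theorem}\label{thm:extremal}
Let $\alpha>1$, let the wire be closed, and let the initial laws be as in
Theorem~\ref{thm:electron}. Take $t>0$ and $0<t_1<\dots<t_r$, all different from
the $v_k$. The following hold in probability.\\
(a) The density at time $T_n(t)$ converges to the function whose value at $x$ is
the average of $m_0$ over $I_t(x)$.\\
(b) The empirical distribution of
$n^{-1}(X_0,X_{T_n(t_1)},\dots,X_{T_n(t_r)})$ converges to the law of
$(Z_0,U_1,\dots,U_r)$, where $Z_0$ has density proportional to $m_0$ and, given
$Z_0$, the $U_j$ are independent and uniform on $I_{t_j}(Z_0)$.\\
(c) For each $\delta>0$, the proportion of electrons for which the infimum and
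supremum of $n^{-1}X$ up to time $T_n(t)$ are within $\delta$ of the left and
right endpoints of $I_t(n^{-1}X_0)$ converges to one.
\end{theorem}

The closest earlier results for interacting particles are the following.
Faggionato, Jara and Landim \cite{FJL} proved a subdiffusive hydrodynamic limit
for nearest-neighbour exclusion among heavy-tailed conductances. That model has
no site energies, so it reduces by duality to a single walk, and its limiting
equation is linear. Franco and Landim \cite{FL} obtained a nonlinear equation
for a model that satisfies the gradient condition. With random site energies,
neither duality nor the gradient condition is available. Hydrodynamic limits for
that case were proved by Faggionato and Martinelli \cite{FM} and by Quastel
\cite{Q06}, on the lattice with uniformly elliptic rates, where the scaling is
diffusive and the coefficients are given by a variational formula. We know of no
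published scaling limit, for either the density or a tagged particle, for
exclusion with random site energies in a blocking regime.

We now outline the proofs. As in the entropy method \cite{GPV}, the starting
point is a bound on entropy production. We combine it with a transfer estimate
(Lemma~\ref{transfer}), which bounds, in terms of resistance, the cost of
carrying one electron a macroscopic distance while returning all the others to
their places. This is a version of the moving particle lemma of \cite{Q06} for
degenerate rates and distinguishable particles. It presents a difficulty of its
own. In order to overtake, an electron must hop over a site, and the total
resistance of the edges $\{i,i+2\}$ is of larger order than $n^{1/\rho}$. We get
around this by carrying three vacancies along with the electron, which gives a
choice between two independent edges at each overtaking.

Averaging the destination of the transfer over a macroscopic interval, as for
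the long-jump currents of \cite{Q06}, then gives local equilibrium at every
individual site (Lemma~\ref{localeq}). An estimate at individual sites is
essential, because the current across a barrier depends on the few sites next to
it. No spectral gap estimate or equivalence of ensembles is needed. Single
electrons are followed by colouring them, a device that goes back to
\cite{Q92,Rez}. Finally, in the extremal regime we apply the same estimates to
one barrier at a time, each on its own time scale. (For the symmetric exclusion
process with finitely many very slow bonds, compare \cite{EFX}.)

Some natural questions are not answered here. We do not treat the boundary case
$\alpha=\rho=1$, the diffusive regime, or an external field, and our results
concern a typical electron rather than one started from a prescribed site. Most
importantly, our electrons interact only through exclusion. With Coulomb
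repulsion the functions $\Phi_k$ need not be monotone, and our uniqueness
argument would no longer apply.

The article is arranged as follows. Section~\ref{sec:env} describes the barrier
structure of the environment, and Section~\ref{sec:est} contains the estimates
for the particle system. The theorems are proved in Section~\ref{sec:proof},
using some analytic facts that are collected in Appendix~\ref{app}. Constants
$c,C$ never depend on $n$, and may change from line to line.

\section{Barrier structure of the environment}\label{sec:env}

In Subsection~\ref{sub:conv} we isolate the properties of the environment that
the proofs require, and check them for the Poisson model. In
Subsection~\ref{sub:char} we record some properties of the functions $\Phi_k$.

\subsection{Convergence of the barriers}\label{sub:conv}

Call an edge \emph{good} if it joins consecutive sites, or if, for some
$1\leq i\leq n-4$, it is the physically shorter of $\{i,i+2\}$ and
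$\{i+2,i+4\}$. For an interval $I$ of sites, let $R(I)$ be the sum of $1/c_e$
over the good edges $e$ with both ends in $I$.

\begin{definition}\label{def:conv}
Let $(x_k,w_k,\pi_k)$ be a finite or infinite sequence, where the $x_k\in(0,1)$
are distinct, $w_k\in(0,\infty]$, and $\pi_k$ is a probability measure on
$[e^{-\beta},e^\beta]^2$. A deterministic sequence of environments converges to
these barriers at scale $r_n\to\infty$ if there are cuts $i_k=i_k(n)$, with
$i_k/n\to x_k$, for which the following hold.
\begin{enumerate}
\item[(a)] For every interval $B\subseteq[0,1]$ of positive length, the
empirical law of $(q_i)_{i/n\in B}$ converges weakly to $\nu$.
\item[(b)] For every $k$, the measure
$r_n\sum_{i\leq i_k<j}c_{ij}\delta_{(q_i,q_j)}$ converges weakly to $\pi_k/w_k$.
For every $\delta>0$, the mass of the terms with $j-i>\delta n$ tends to zero.
\item[(c)] Call $N$-cells the intervals obtained by cutting $\{1,\dots,n\}$ just
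after $i_1,\dots,i_N$, and put
\[
\eps_N:=\limsup_{n\to\infty}r_n^{-1}\sum_{N\text{-cells }I}R(I).
\]
Then $\eps_N\to0$ as $N\to\infty$ or, if there are finitely many barriers,
$\eps_N=0$ when $N$ is their number.
\end{enumerate}
\end{definition}

We also use the term $N$-cell for the components of
$[0,1]\setminus\{x_1,\dots,x_N\}$.

\begin{proposition}\label{coupling}
The environments for all $n$ can be coupled with the limiting Poisson process so
that, almost surely, the following hold with $g_{i_k}$ the $k$-th largest gap.\\
(a) If $\alpha=1$ and $\rho<1$, the environments converge at scale $n^{1/\rho}$
to the barriers of \eqref{intensity}.\\
(b) If $\alpha>1$, then $e^{\rho g_{i_k}}/n\to v_k$ for every $k$. For every
$N$, the environments converge at scale $\exp(g_{i_N}^\alpha)$ to barriers at
$x_1,\dots,x_N$ with $w_1=\dots=w_{N-1}=\infty$ and $w_N=1$.
\end{proposition}

\begin{proof}
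We first collect countably many limits in distribution. By classical extreme
value theory, $(i_k/n,e^{\rho g_{i_k}}/n)_k$ converges to the Poisson process
$(x_k,v_k)_k$ of intensity $v^{-2}\mathrm dx\dd v$. Put
\[
\sigma^-_{k,n}:=\sum_{i\leq i_k}e^{-(\omega_{i_k}-\omega_i)}\delta_{q_i},\qquad
\sigma^+_{k,n}:=\sum_{j>i_k}e^{-(\omega_j-\omega_{i_k+1})}\delta_{q_j}.
\]
Given the locations and sizes of the $N$ largest gaps, the other gaps are
independent exponentials conditioned to be less than $g_{i_N}$, which diverges.
Hence the gaps and energies within a bounded number of steps of the cuts are
asymptotically i.i.d., with their original laws. Moreover, on
$\{g_{i_N}\geq1\}$, the conditional mean of the weight in $\sigma^\pm_{k,n}$ of
the site $l$ steps from the cut decays exponentially in $l$, uniformly in $n$.
So the weights, atoms and total masses of the $\sigma^\pm_{k,n}$ converge
jointly to those of independent copies $\sigma_k^\pm$ of
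\[
\sigma:=\sum_{l\geq0}e^{-s_l}\delta_{q'_l}.
\]
Here $s_0=0$, $(s_l)_{l\geq1}$ is a Poisson process of rate $\rho$, and the
$q'_l$ are i.i.d.\ with law $\nu$. These copies are independent of
$(x_k,v_k)_k$.

Next, we consider the resistances of the edges that join consecutive sites. In
case (a), $n^{-1/\rho}\sum_{k>N}e^{g_{i_k}}$ converges, jointly with the above,
to $\sum_{k>N}v_k^{1/\rho}<\infty$, see \cite{LWZ}. In case (b), for fixed $v>0$
and $u:=\rho^{-1}\log(nv)$, the mean of $\sum_ie^{g_i^\alpha}\one_{\{g_i\leq u\}}$
is at most
\[
n\int_0^u\rho e^{g^\alpha-\rho g}\dd g=o\left(e^{u^\alpha}\right).
\]
The number of gaps larger than $u$ is tight, and
$g_{i_k}^\alpha-g_{i_{k+1}}^\alpha\to\infty$ since $\alpha>1$. Taking $v$ small,
we find that $\sum_{k>N}\exp(g_{i_k}^\alpha-g_{i_N}^\alpha)\to0$ in probability.

The other good edges have lengths $Y_i:=(g_i+g_{i+1})\wedge(g_{i+2}+g_{i+3})$,
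and $Y_i$ exceeds $u$ with probability $(1+\rho u)^2e^{-2\rho u}$. In case (a),
choose $\rho<\rho'<1\wedge2\rho$. The mean of $(\sum_ie^{Y_i})^{\rho'}$ is then
$O(n)$, so $\sum_ie^{Y_i}=o(n^{1/\rho})$ in probability. In case (b),
$\max_iY_i\leq\frac2{3\rho}\log n$ with high probability, so
$\sum_ie^{Y_i^\alpha}=o(\exp(g_{i_N}^\alpha))$ in probability. Finally,
Definition~\ref{def:conv}(a) holds in probability for each interval with
rational endpoints.

By the Skorohod representation theorem, we may assume that all these limits hold
almost surely. This gives conditions (a) and (c) of Definition~\ref{def:conv}.
By Scheff\'e's lemma, the weights of $\sigma^\pm_{k,n}$ converge in $\ell^1$.
For $\alpha=1$, the measure in condition (b) is
$n^{1/\rho}e^{-g_{i_k}}\sigma^-_{k,n}\otimes\sigma^+_{k,n}$. So that condition
holds with
\[
w_k=\frac{v_k^{1/\rho}}{S_k^-S_k^+},\qquad\pi_k^\pm=\frac{\sigma_k^\pm}{S_k^\pm},
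\]
where $S$ denotes the total mass of $\sigma$. For $\alpha>1$, condition (b)
follows by dominated convergence from
$(g+s)^\alpha\geq g^\alpha+\alpha g^{\alpha-1}s$.

It remains to identify the law of the barriers in case (a). By the mapping
theorem, they form a Poisson process of intensity
$\mathrm dx\otimes\rho w^{-1-\rho}\mathrm dw\otimes\Lambda\otimes\Lambda$, where
$\Lambda:=\E[S^{-\rho};\sigma/S\in\cdot]$. Let $y_0>y_1>\cdots$ be a Poisson
process on $(0,1)$ of intensity $\rho\dd y/y$, and let $\Sigma:=\sum_ly_l$. We
can realise $e^{-s_l}$ as $y_l/y_0$. These ratios are independent of $y_0$,
whose distribution function is $y^\rho$. Hence, given the ratios, the event
$\{\Sigma\leq1\}$ has probability $S^{-\rho}$. It is known \cite{ABT} that this
event has probability $e^{-\gamma\rho}/\Gamma(1+\rho)$ and that, conditional on
it, $(y_l/\Sigma)_l$ is Poisson--Dirichlet$(\rho)$. Therefore
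$\Lambda=e^{-\gamma\rho}\Gamma(1+\rho)^{-1}\mathfrak D$.
\end{proof}

\subsection{The barrier characteristics}\label{sub:char}

Let $f_m(q):=z(m)q/(1+z(m)q)$. In terms of $s=z/(1+z)$, this is $sq/(1-s+sq)$,
which is analytic near $[0,1]$ and has a positive derivative there. The same is
true of $M$. Consequently, $m\mapsto f_m(q)$ has a bounded holomorphic extension
to a neighbourhood of $[0,1]$, and $c\leq\partial_mf_m(q)\leq C$ on $[0,1]$, all
uniformly in $q\in[e^{-\beta},e^\beta]$.

We will give each electron a colour $\theta\in\{1,2\}$. For a pair of
nonnegative densities $\bu=(u^1,u^2)$ with $u:=u^1+u^2\leq1$, put
$f^\theta_\bu:=u^\theta f_u/u$ and $f^0_\bu:=1-f_u$. These functions are smooth
in $\bu$, and satisfy $\int f^\theta_\bu\dd\nu=u^\theta$ and
$f_\bu^\theta\leq Cu^\theta$. Define
\begin{equation}\label{psi}
\Psi^\theta_k(\bu,\bv):=\int(q\wedge q')
\left(\frac{f^\theta_\bu(q)f^0_\bv(q')}{q}-\frac{f^0_\bu(q)f^\theta_\bv(q')}{q'}\right)
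\pi_k(\mathrm dq,\mathrm dq').
\end{equation}
This is bounded and Lipschitz, uniformly in $k$. For $u,v<1$ we have
$f^\theta_\bu(q)=\chi(u)u^\theta qf_\bu^0(q)$, and so
\begin{equation}\label{psi2}
\Psi^\theta_k(\bu,\bv)=\kappa_k(u,v)\left(\chi(u)u^\theta-\chi(v)v^\theta\right),
\qquad\Psi_k^1+\Psi_k^2=\Phi_k.
\end{equation}
Summing \eqref{psi} over $\theta$ and differentiating shows that
$\partial_u\Phi_k$ and $-\partial_v\Phi_k$ lie in $[c,C]$ on $[0,1]^2$,
uniformly in $k$. As $\Phi_k$ vanishes on the diagonal, so does
$(\partial_u+\partial_v)\Phi_k$. It follows that
\begin{equation}\label{elliptic}
c\leq\frac{\Phi_k(u,v)}{u-v}\leq C,
\end{equation}
and, by integrating along a line segment, that
\begin{equation}\label{linearise}
\begin{gathered}
\Phi_k(u,v)-\Phi_k(u',v')=A(u-u')-B(v-v'),\\
\text{where }A,B\in[c,C]\text{ and }|A-B|\leq C(|u-v|+|u'-v'|).
\end{gathered}
\end{equation}

\section{Barrier current estimates}\label{sec:est}

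The aim of this section is to express the current across a barrier in terms of
the densities in the two adjacent cells, see Proposition~\ref{replacement}.
Throughout, the environments converge at scale $r_n$ in the sense of
Definition~\ref{def:conv}, time is accelerated by the factor $nr_n$, and
$T<\infty$ is fixed.

A coloured configuration is an element $\xi$ of $\{0,1,2\}^n$, with $0$ standing
for a vacancy. If $\xi_i=0$, then $\xi+\theta_i$ is obtained by adding an
electron of colour $\theta$ at $i$. Colours do not affect the rates, and the
reservoirs choose colours by tossing a fair coin. We assume that the initial law
of the occupation variables is dominated by $\mu_{z_*}$, where $z_*\geq a\vee b$
if the wire is open. By the basic coupling of exclusion processes
\cite[Chapter~VIII]{Lig}, this domination holds at all times.

Let $P_t$ be the law of the coloured configuration at time $t$. A \emph{flow} is
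a family of measures $(Q_t)_{t\in[s,T]}$ that solves the forward equation and
satisfies $0\leq Q_s\leq P_s$, and hence $0\leq Q_t\leq P_t$. We write $Q[F]$
for the integral of $F$ against $Q$.

\subsection{Entropy production}

For a measure $Q$ and an edge $e=\{i,j\}$, define
\[
D_e:=c_e\sum_{\theta=1,2}\ \sum_{\xi:\,\xi_i=\xi_j=0}
\left(\sqrt{Q(\xi+\theta_i)/q_i}-\sqrt{Q(\xi+\theta_j)/q_j}\right)^2,
\]
and let $D(I)$ be the sum of $D_e$ over the edges within $I$. For the open wire,
let $D_\partial$ be the sum of
$\sum_\theta\sum_{\xi:\,\xi_1=0}(\sqrt{Q(\xi+\theta_1)}-\sqrt{aq_1Q(\xi)/2})^2$
and the analogous term for site $n$. For the closed wire, $D_\partial:=0$.

\begin{lemma}\label{entropy}
There is a constant $C$, not depending on $z_*$ or $T$, such that every flow
satisfies
\[
r_n\int_s^T\Big(\sum_eD_e(Q_t)+D_\partial(Q_t)\Big)\dd t\leq C(1+T).
\]
\end{lemma}

\begin{proof}
Let $W(\xi):=\prod_{i:\,\xi_i\neq0}(z_iq_i/2)$. Here $z_i=1$ for the closed
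wire, while for the open wire $z_i=a$ if $i\leq i_1$ and $z_i=b$ otherwise. The
entropy $H(t):=Q_t[\log(Q_t/W)]$ satisfies $|H|\leq Cn$. Its derivative is a sum
over pairs of configurations that differ by one transition. Let $A$ and $B$ be
the probability fluxes in the two directions between such a pair. If $W$
satisfies detailed balance for the transition, the pair contributes
\[
-(A-B)\log(A/B)\leq-4(\sqrt A-\sqrt B)^2.
\]
Detailed balance fails only for hops across the cut $i_1$ in the open wire.
These contribute at most $|\log(a/b)|(A+B)$ in addition, and by
Definition~\ref{def:conv}(b) the additional terms sum to at most $Cn$. The flux
from $\xi+\theta_i$ to $\xi+\theta_j$ is
$nr_nc_{ij}(q_i\wedge q_j)Q_t(\xi+\theta_i)/q_i$, so the claim follows by
integrating in time.
\end{proof}

\subsection{Transferring an electron}

For distinct sites $i,j$, put
\[
\tau(i,j):=\sum_{\theta=1,2}\ \sum_{\xi:\,\xi_i=\xi_j=0}
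\left|\frac{Q(\xi+\theta_i)}{q_i}-\frac{Q(\xi+\theta_j)}{q_j}\right|.
\]

\begin{lemma}\label{transfer}
There is a constant $C=C(\beta,z_*)$ such that, for every measure
$0\leq Q\leq P_t$, every interval $I$ of sites and every $i\in I$,
\[
\frac1{|I|}\sum_{j\in I\setminus\{i\}}\tau(i,j)\leq C\sqrt{R(I)D(I)}+\frac C{|I|}.
\]
\end{lemma}

\begin{proof}
Let $W_0(\xi):=\prod_{l:\,\xi_l\neq0}q_l$ and $h:=Q/W_0$, so that the summand in
$\tau(i,j)$ is $W_0(\xi)|h(\xi+\theta_i)-h(\xi+\theta_j)|$. We consider $j>i$,
the other case being symmetric. By domination, the configurations with fewer
than two vacancies in $I$ to the right of $j$ contribute at most
$Ce^{-c(\max I-j)}$. Summed over $j$, this accounts for the term $C/|I|$.

For any other $\xi$, let $i=p_0<p_1<\cdots$ be its vacancies from $i$ onwards,
with $j=p_L$. Then $p_{L+2}\in I$. For each $l<L$, we construct a path of hops
from $\xi+\theta_{p_l}$ to $\xi+\theta_{p_{l+1}}$ that uses only good edges
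within the window $[p_l,p_{l+3}]$. Relabel the sites of the window as
$1,\dots,\ell$. Every configuration on the path will have exactly three
vacancies in the window. These can be moved to any three prescribed sites by at
most $3\ell$ hops between consecutive sites, without changing the order of the
$\ell-3$ electrons.

The added electron starts with rank $1$ among these. To raise its rank from $y$
to $y+1\leq\ell-3$, we have two options.
\begin{itemize}
\item Arrange that the electrons of ranks $y$ and $y+1$ are at the sites $y$ and
$y+1$, with a vacancy at $y+2$. The added electron then hops from $y$ to $y+2$.
\item Put two vacancies to the left of these electrons, so that they are at the
sites $y+2$ and $y+3$, and put the third at $y+4\leq\ell$. The added electron
then hops from $y+2$ to $y+4$.
\end{itemize}
We choose an option whose edge is good. Once the added electron has overtaken
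the $p_{l+1}-p_l-1$ electrons ahead of it, we move the vacancies to $p_l$,
$p_{l+2}$ and $p_{l+3}$. The resulting configuration is $\xi+\theta_{p_{l+1}}$.
The path has at most $C\ell^2$ hops, and we choose them by a rule that depends
only on the environment and on $p_l,\dots,p_{l+3}$. Each configuration $\zeta$
on the path differs from $\xi$ in at most seven occupation variables, so
$W_0(\xi)\leq CW_0(\zeta)$.

We next count how often a given hop $\zeta\to\zeta'$ along an edge $e$ is used.
Let $\ell_e(\zeta)=\ell_e(\zeta')$ be the greatest length of an interval that
contains $e$ and at most three vacancies of $\zeta$. The window has length at
most $\ell_e(\zeta)$. So there are at most $C\ell_e^4$ choices for
$p_l,\dots,p_{l+3}$, and at most $C\ell_e^2$ choices for the position of the hop
in the path. These data determine $\xi$, $\theta$ and $l$, by undoing the
preceding hops. The configurations under consideration therefore contribute to
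$\tau(i,j)$ at most
\[
C\sum_{e}\ \sum_{\zeta\to\zeta'\text{ along }e}
W_0(\zeta)\ell_e(\zeta)^6\,|h(\zeta)-h(\zeta')|
\leq C\sum_e\left(D_e/c_e\right)^{1/2}Q\left[\ell_e^{12}\right]^{1/2},
\]
where $e$ runs over the good edges within $I$. For the inequality, we factorised
$h(\zeta)-h(\zeta')$ as a difference of squares and applied Cauchy--Schwarz. Now
$\ell_e$ is an increasing function of the occupation variables, and has a
uniform exponential tail under $\mu_{z_*}$. Hence $Q[\ell_e^{12}]\leq C$, and a
second application of Cauchy--Schwarz completes the proof.
\end{proof}

\subsection{Local equilibrium at a single site}

Call a sequence of functions $\phi=\phi_n$ of the configuration \emph{slow} if
it is bounded and changes by $O(1/n)$ when the state of one site is altered.
Call it \emph{slow off $j$} if this is required only for sites other than $j$.
Below, $o(1)$ terms are uniform in the measure, in the sites involved, and in
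functions $\phi$ with given implied constants. Intervals of sites are understood
to have endpoints that, after division by $n$, converge to two distinct limits.

For such an interval $I$, let $\bm_I=(m_I^1,m_I^2)$ be the proportions of its
sites that carry the two colours, and let $m_I:=m_I^1+m^2_I$. With
$h_*:=\frac12(1+z_*e^\beta)^{-1}$, we estimate the activities of the colours by
\[
\hat z^\theta:=\frac{|I|^{-1}\sum_{j\in I}\one_{\{\xi_j=\theta\}}/q_j}{(1-m_I)\vee h_*}.
\]
Let $\hat\bm_I$ be the corresponding pair of densities, which is defined by
$f^\theta_{\hat\bm_I}(q)=\hat z^\theta q/(1+(\hat z^1+\hat z^2)q)$, and let
$\hat m_I$ be their sum. All of these functions are slow.

\begin{lemma}\label{localeq}
There is a constant $C=C(\beta,z_*)$ such that the following hold for every
measure $0\leq Q\leq P_t$.\\
(a) If $i\in I$, $\theta\in\{0,1,2\}$, and $\phi$ is slow off some site other
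than $i$, then
\[
\left|Q\left[\left(\one_{\{\xi_i=\theta\}}-f^\theta_{\hat\bm_I}(q_i)\right)\phi\right]\right|
\leq C\|\phi\|_\infty\sqrt{R(I)D(I)}+o(1).
\]
(b) If $B\subseteq I$ is an interval, then
$Q[|\bm_B-\hat\bm_I|]\leq C\sqrt{R(I)D(I)}+o(1)$.
\end{lemma}

\begin{proof}
Let $\theta\in\{1,2\}$, and let $j\neq i$ be different from the exceptional
site. Then $\phi(\xi+\theta_i)$ and $\phi(\xi+\theta_j)$ differ by $O(1/n)$, and
so
\[
\left|Q\left[\left(\frac{\one_{\{\xi_i=\theta,\,\xi_j=0\}}}{q_i}
-\frac{\one_{\{\xi_i=0,\,\xi_j=\theta\}}}{q_j}\right)\phi\right]\right|
\leq\|\phi\|_\infty\tau(i,j)+O(1/n).
\]
Apply this with $q_i\phi/((1-m_I)\vee h_*)$ in place of $\phi$, and average over
$j\in I$. By domination, $Q(1-m_I<h_*)=o(1)$. Hence Lemma~\ref{transfer} gives
\[
|Q[Y^\theta\phi]|\leq C\|\phi\|_\infty\sqrt{R(I)D(I)}+o(1),\qquad
Y^\theta:=\one_{\{\xi_i=\theta\}}-\hat z^\theta q_i\one_{\{\xi_i=0\}}.
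\]
Put $Y^0:=0$. Since $Y^1+Y^2=1-\one_{\{\xi_i=0\}}/f^0_{\hat\bm_I}(q_i)$, we
have, for $\theta\in\{0,1,2\}$,
\[
\one_{\{\xi_i=\theta\}}-f^\theta_{\hat\bm_I}(q_i)
=Y^\theta-f^\theta_{\hat\bm_I}(q_i)(Y^1+Y^2).
\]
Part (a) follows, because $f^\theta_{\hat\bm_I}(q_i)$ is slow.

For part (b), let $U:=m_B^\theta-\hat m_I^\theta$ and $\delta>0$, and take
$\phi:=(-1)\vee(U/\delta)\wedge1$. This function is slow, and
$U\phi\geq|U|-\delta$. By Definition~\ref{def:conv}(a) and equicontinuity, the
average of $f^\theta_\bu(q_i)$ over $i\in B$ converges to $u^\theta$ uniformly
in $\bu$. So averaging (a) over $i\in B$ gives the claim up to an error
$\delta$, which is arbitrary.
\end{proof}

\subsection{Replacement of the current}

Consider the net number of electrons of colour $\theta$ that have crossed the
cut $i_k$ from left to right by time $t$, divided by $n$. This equals
\begin{equation}\label{martingale}
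\int_0^t\hat J_k^\theta(\xi(s))\dd s+\text{a martingale of variance }O(t/n),
\end{equation}
where
\[
\hat J_k^\theta:=r_n\sum_{i\leq i_k<j}c_{ij}(q_i\wedge q_j)
\left(\frac{\one_{\{\xi_i=\theta,\,\xi_j=0\}}}{q_i}
-\frac{\one_{\{\xi_i=0,\,\xi_j=\theta\}}}{q_j}\right).
\]
Indeed, by Definition~\ref{def:conv}(b), crossings occur at rate $O(n)$, and
$\hat J_k^\theta$ is bounded uniformly in $n$.

\begin{proposition}\label{replacement}
Let $k\leq N$, let $I^-$ and $I^+$ be the $N$-cells to the left and right of the
cut $i_k$, and put
$V:=\hat J_k^\theta-w_k^{-1}\Psi_k^\theta(\bm_{I^-},\bm_{I^+})$. There is a
constant $C$, not depending on $N$, such that, for every flow and every slow
$\phi$,
\begin{equation}\label{rep1}
\int_s^T|Q_t[V\phi]|\dd t\leq C\|\phi\|_\infty\eps_N^{1/2}+o(1).
\end{equation}
Moreover, for $t\leq T$,
\begin{equation}\label{rep2}
\E\bigg[\Big(\int_0^tV(\xi(s))\dd s\Big)^2\bigg]\leq C\eps_N^{1/2}+o(1).
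\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{entropy} and Cauchy--Schwarz,
$\int_s^T\sqrt{R(I)D(I)}\dd t\leq C\eps_N^{1/2}+o(1)$ for every $N$-cell $I$. So
each use of Lemma~\ref{localeq} in $I^\pm$ produces an admissible error. By
Definition~\ref{def:conv}(b), we may restrict the sum in $\hat J_k^\theta$ to
$i\in I^-$ and $j\in I^+$, and its coefficients have bounded total mass.

Apply Lemma~\ref{localeq}(a) first at $i$, with the function
$\one_{\{\xi_j=0\}}\phi$, and then at $j$, with the function
$f^\theta_{\hat\bm_{I^-}}(q_i)\phi$. This replaces
$\one_{\{\xi_i=\theta,\,\xi_j=0\}}$ by
$f^\theta_{\hat\bm_{I^-}}(q_i)f^0_{\hat\bm_{I^+}}(q_j)$. Treat the other
indicator in the same way. By Definition~\ref{def:conv}(b) and equicontinuity,
the resulting sum is $w_k^{-1}\Psi^\theta_k(\hat\bm_{I^-},\hat\bm_{I^+})+o(1)$.
As $\Psi_k^\theta$ is Lipschitz, Lemma~\ref{localeq}(b) now gives \eqref{rep1}.

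The left-hand side of \eqref{rep2} equals
$2\int_0^t\int_s^t\E[V(\xi(s))V(\xi(u))]\dd u\dd s$. For fixed $s$, apply
\eqref{rep1}, with $\phi=1$, to the two flows started from
$V_\pm P_s/\|V\|_\infty$, where $V_\pm$ are the positive and negative parts of
$V$. This bounds the inner integral as required.
\end{proof}

\section{Proof of main results}\label{sec:proof}

We fix a realisation of the coupling for which Proposition~\ref{coupling} holds.
In the first three subsections, $\alpha=1$, $\rho<1$ and $r_n=n^{1/\rho}$.

\subsection{Convergence of the density}

Let $\bm^n=(m^{1,n},m^{2,n})$ be the rescaled densities of the two colours.

\begin{proposition}\label{limitpoints}
Under the domination assumption of Section~\ref{sec:est}, the processes $\bm^n$
are tight, with continuous limit points. For any limit point $(m^1,m^2)$, almost
surely, $m:=m^1+m^2$ solves the density equation, $m\leq M(z_*)$, and each
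$m^\theta$ solves the electron equation. Moreover, with $C$ not depending on
$z_*$ or $T$,
\begin{equation}\label{energy}
\E\int_0^T\cE(m_t)\dd t\leq C(1+T).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{martingale}, for each test function $G$, the process
$\langle m^{\theta,n}_t,G\rangle$ is uniformly Lipschitz in $t$, up to an error
that vanishes in probability. Test functions are dense in $L^2$, so we obtain
tightness and the continuity of limit points. The bound $m\leq M(z_*)$ follows
from domination. We now work along a convergent subsequence.

\emph{The profiles vary only at barriers.} Divide each $N$-cell into $L$
intervals of asymptotically equal length. For two adjacent intervals $B,B'$ of
the same cell, apply Lemma~\ref{localeq}(b) to both, with $I=B\cup B'$. Each
edge lies within at most two such unions. So Cauchy--Schwarz and
Lemma~\ref{entropy} give
\[
\limsup_{n\to\infty}\E\int_0^T\sum_{B,B'}|\bm_B-\bm_{B'}|\dd t\leq C\eps_N^{1/2},
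\]
with $C$ independent of $L$ and $N$. We pass to the limit in $n$, and then let
$L\to\infty$. By Fatou's lemma and the lower semicontinuity of total variation,
\[
\E\int_0^T\operatorname{Var}\left(m^\theta_t;(0,1)\setminus\{x_1,\dots,x_N\}\right)\dd t
\leq C\eps_N^{1/2}.
\]
As $\eps_N\to0$, it follows that almost surely, for almost every $t$, the
function $m_t^\theta$ has bounded variation and its derivative is carried by
$\{x_k\}$. In particular, as $N\to\infty$, the averages of $\bm_t$ over the two
$N$-cells next to $x_k$ converge to its one-sided limits $\bm_k^\pm$.

\emph{The currents.} Combine \eqref{martingale} with \eqref{rep2}, and let
$n\to\infty$ and then $N\to\infty$. This shows that $m^\theta$ satisfies
\eqref{conservation} with $J_k=w_k^{-1}\Psi_k^\theta(\bm_k^-,\bm_k^+)$. By
\eqref{psi2}, these are the currents \eqref{electroneq}, and their sum over
$\theta$ is \eqref{densityeq}.

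\emph{The energy.} Let $k\leq N_0\leq N$, and take
$\phi_k:=\Psi_k^\theta(\bm_{I^-},\bm_{I^+})$, with $I^\pm$ as in
Proposition~\ref{replacement}. Let $F_k$ be the set of edges joining $I^-$ to
$I^+$. These sets are disjoint for different $k$. As $\phi_k$ is slow,
$P_t[\hat J_k^\theta\phi_k]$ equals, up to $o(1)$,
\[
r_n\sum_{i\in I^-,\,j\in I^+}c_{ij}(q_i\wedge q_j)\sum_{\xi:\,\xi_i=\xi_j=0}
\left(\frac{P_t(\xi+\theta_i)}{q_i}-\frac{P_t(\xi+\theta_j)}{q_j}\right)\phi_k(\xi).
\]
By Cauchy--Schwarz and Definition~\ref{def:conv}(b), this is at most
\[
C(\beta)\Big(r_n\sum_{e\in F_k}D_e\Big)^{1/2}
\left(w_k^{-1}P_t[\phi_k^2]+o(1)\right)^{1/2}.
\]
Sum over $k\leq N_0$ and integrate in time. Use \eqref{rep1} to replace
$\hat J_k^\theta$ by $\phi_k/w_k$, and Lemma~\ref{entropy} to bound the terms
$D_e$. Letting $n\to\infty$ and then $N\to\infty$, we find that
\[
K:=\E\int_0^T\sum_{k\leq N_0}w_k^{-1}\Psi_k^\theta(\bm_k^-,\bm_k^+)^2\dd t
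\]
satisfies $K\leq C(1+T)^{1/2}K^{1/2}$. Hence $K\leq C(1+T)$, with $C$
independent of $N_0$ and $z_*$. Together with \eqref{elliptic}, this gives
\eqref{energy}. Since $m\leq M(z_*)<1$, \eqref{psi2} implies
$|\Delta_km^\theta|\leq C(|\Psi_k^\theta|+|\Delta_km|)$. So $\cE(m_t^\theta)$ is
integrable as well.

\emph{The boundary values.} For the open wire, let $I$ be the first $N$-cell and
$\phi:=\hat m_I-M(a)$. We have
$\eta_1-aq_1(1-\eta_1)=(1+aq_1)(\eta_1-f_{M(a)}(q_1))$. So Cauchy--Schwarz gives
\[
\left|P_t\left[\left(\eta_1-f_{M(a)}(q_1)\right)\phi\right]\right|
\leq CD_\partial^{1/2}+o(1),
\]
and the time integral of the right-hand side vanishes by Lemma~\ref{entropy}.
Lemma~\ref{localeq}(a) allows us to replace $\eta_1$ by $f_{\hat m_I}(q_1)$,
after which the integrand is at least $c\phi^2$. With Lemma~\ref{localeq}(b),
this yields
\[
\limsup_{n\to\infty}\E\int_0^T(m_I-M(a))^2\dd t\leq C\eps_N^{1/2}.
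\]
Letting $N\to\infty$, we get $m_t(0)=M(a)$ for almost every $t$. The other end
is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
By \eqref{linearise}, Lemma~\ref{contraction} applies to the difference of two
solutions $m,m'$ of the density equation. Hence
\begin{equation}\label{comparison}
t\mapsto\int_0^1(m_t-m'_t)_+\dd x\quad\text{is non-increasing}.
\end{equation}
In particular, solutions are unique. For dominated initial laws, the theorem now
follows from Proposition~\ref{limitpoints}.

In general, delete each electron independently with probability $\delta$ at time
zero. The resulting law is dominated by some $\mu_{z_*}$, so the thinned system
converges to the solution $m^{(\delta)}$ started from $(1-\delta)m_0$. Under the
basic coupling, the two systems differ at all times in at most
$\delta n+o(n)$ sites, with high probability. By \eqref{comparison},
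$m^{(\delta)}_t$ converges in $L^1$ as $\delta\to0$, uniformly in $t$. By
\eqref{energy} and Lemma~\ref{closed}, the limit solves the density equation.
This completes the proof, and also shows that every solution satisfies
\eqref{energy}.
\end{proof}

\subsection{Convergence of the electron paths}

\begin{proof}[Proof of Theorem~\ref{thm:electron}]
Since $m\leq M(z_*)<1$, the coefficients $\kappa_k\chi(m_k^\pm)$ in
\eqref{electroneq} lie in $[c,C]$, and differ by at most $C|\Delta_km|$. So
Lemma~\ref{contraction} applies, and the electron equation is an
$L^1$-contraction. By Proposition~\ref{limitpoints}, if the density of a colour
converges at time $s$, then at later times it converges to the solution of the
electron equation.

Let $s_1<\dots<s_r$, and let $B_1,\dots,B_r$ be intervals. Start with all
electrons of colour $1$, and at each time $s_j$ give colour $2$ to those outside
$nB_j$. This does not affect the occupation variables, so domination persists.
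After time $s_r$, the electrons of colour $1$ are exactly those that were in
$nB_j$ at time $s_j$ for every $j$. By induction, the finite-dimensional
marginals of the empirical distribution converge in probability to deterministic
limits, which satisfy (i) and (ii) and are determined by these properties.

These limits have the Markov property. Indeed, for $s<t$ and bounded $F$, the
map $p_s\mapsto\langle p_t,F\rangle$ is linear and $L^1$-bounded on the span of
the densities in (ii). It is therefore given by integration against a bounded
function $\tilde F$, and then $E[\one_AF(Z_t)]=E[\one_A\tilde F(Z_s)]$ for all
the events $A$ in (ii).

It remains to prove that the mean of the empirical distribution is tight, with
limits supported on continuous paths. Fix $\delta>0$, and choose $N$ so that all
$N$-cells are shorter than $\delta/4$. Suppose that a rescaled path moves by
more than $\delta$ in a time interval of length $h$ within $[0,T]$. Then, in one
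of the windows $[s,s+2h]$ with $s\in h\mathbb Z\cap[0,T]$, it crosses two of the
first $N$ cuts that lie on the same side of its position at time $s$. By
symmetry, we may thus fix $k,l\leq N$ with $x_k<x_l$, and consider the electrons
that are to the left of the cut $i_k$ at time $s$ and cross the cut $i_l$ before
time $s+2h$. Let $\Pi_s$ be the limit superior of their expected number divided
by $n$. It suffices to show that $\sum_s\Pi_s\to0$ as $h\to0$.

At time $s$, give colour $1$ to exactly those electrons that are to the left of
the cut $i_k$. Their limiting density $p^s$ starts from $m_s\one_{[0,x_k)}$.
Electrons of colour $1$ hop rightwards across $i_l$ at rate at most
$nr_n\sum_{i\leq i_l<j}c_{ij}\one_{\{\xi_i=1\}}$. Apply Lemma~\ref{localeq} in
the $N'$-cell to the left of $i_l$, recall that $f^1_\bu\leq Cu^1$, and let
$n\to\infty$ and then $N'\to\infty$. This gives
\[
\Pi_s\leq C\int_s^{s+2h}p^s_t(x_l-)\dd t.
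\]
The currents of both colours at $x_k$ are bounded by $C/w_k$. Hence, throughout
the window,
\begin{equation}\label{leak}
\left\|p_t^s-m_t\one_{[0,x_k)}\right\|_1\leq Ch.
\end{equation}
With $e(t):=\|m_t\one_{[0,x_k)}\|_2^2$, Lemma~\ref{contraction}(b) and
\eqref{leak} yield
\[
c\int_s^{s+2h}\cE(p_t^s)\dd t\leq e(s)-e(s+2h)+Ch+C\int_s^{s+2h}\cE(m_t)\dd t.
\]
The terms involving $e$ telescope, so the sum of the right-hand side over $s$ is
bounded uniformly in $h\leq1$. On the other hand, by \eqref{leak} and
\eqref{trace}, for any $N'\geq N$,
\[
p_t^s(x_l-)\leq C_{N'}h+\Big(\sum_{j>N'}w_j\Big)^{1/2}\cE(p_t^s)^{1/2}.
\]
By Cauchy--Schwarz, $\sum_s\Pi_s\leq C_{N'}h+C(\sum_{j>N'}w_j)^{1/2}$. We
conclude by letting $h\to0$ and then $N'\to\infty$.
\end{proof}

\subsection{The steady current}

\begin{proof}[Proof of Theorem~\ref{thm:current}(a)]
A time-independent solution is a profile $\bar m\in\cH$, with the required
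boundary values, for which
\begin{equation}\label{steady}
w_k^{-1}\Phi_k(\bar m_k^-,\bar m_k^+)=\cJ\qquad\text{for all }k
\end{equation}
and some constant $\cJ$. By \eqref{elliptic}, such a profile is monotone and
satisfies $|\Delta_k\bar m|\leq C|\cJ|w_k$. By \eqref{linearise},
Lemma~\ref{linear} applies to the difference of two such profiles, which
therefore coincide. Summing the jumps of $z(\bar m)$ gives the stated formula
for $\cJ$.

Let $z_*:=a\vee b$, and let $m^\uparrow$ and $m^\downarrow$ be the solutions
started from the constants $0$ and $M(z_*)$. Both stay in $[0,M(z_*)]$. By
\eqref{comparison}, they are therefore monotone in time. By \eqref{energy} and
Lemma~\ref{closed}, applied to their time shifts, their limits as $t\to\infty$
are time-independent solutions. So $\bar m$ exists, and is the limit of both.

The stationary law of the open wire is dominated by $\mu_{z_*}$, being the
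long-time limit from the empty configuration. By Proposition~\ref{limitpoints}
and \eqref{comparison}, any limit point $m$ of the stationary density process
satisfies $m_t^\uparrow\leq m_t\leq m_t^\downarrow$. The law of $m_t$ does not
depend on $t$, so $m_t=\bar m$. Finally, $n^{1/\rho}\cJ_n(a,b)$ is the
stationary mean of $\hat J_1^1+\hat J_1^2$. By \eqref{rep1}, with $n\to\infty$
and then $N\to\infty$, this converges to
$w_1^{-1}\Phi_1(\bar m_1^-,\bar m_1^+)=\cJ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:current}(b)]
Add a further barrier $(x,1/s,\pi^-,\pi^+)$ to the Poisson process. Write $\Phi$
for its characteristic, as at \eqref{kappa}, and $\cJ_s(a,b)$ for the steady
current of the enlarged system. By the Mecke formula \cite[Theorem~4.1]{LP}, it
is enough to show that, for almost every choice of the original barriers and of
$(x,\pi^-,\pi^+)$, the function
\[
F(s):=\cJ_s(a,b)+\cJ_s(b,a)
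\]
has only countably many zeros.

We first show that $\cJ_s(a,b)$ is defined and real-analytic for
$s\in[0,\infty)$. The unknowns are $\cJ\in\R$ and a profile in the Banach space
of Lemma~\ref{linear}, enlarged by allowing an arbitrary jump at $x$. The
equations are \eqref{steady}, viewed as an equation in $\ell^\infty$, the two
boundary conditions, and
\[
\cJ=s\,\Phi(\bar m(x-),\bar m(x+)).
\]
They are analytic in the unknowns and in $s$, because the functions
$\Phi_k(u,v)/(u-v)$ have uniformly bounded holomorphic extensions to a
neighbourhood of $[0,1]^2$.

At a solution with $s>0$, the linearised equations are invertible by
Lemma~\ref{linear}. At $s=0$, the unique solution has $\cJ=0$, and equals $M(a)$
to the left of $x$ and $M(b)$ to the right. There, the last linearised equation
prescribes the variation of $\cJ$, after which \eqref{factor} determines the
variation of the profile on each side of $x$ from its boundary value. So the
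analytic implicit function theorem applies at every solution, and the set of $s$
for which a solution exists is open in $[0,\infty)$. It is also closed, since
the bounds $|\cJ|\leq C/w_1$ and $|\Delta_k\bar m|\leq C|\cJ|w_k$ make the
solutions precompact in the uniform norm. As solutions are unique, the claim
follows.

Thus $F$ is analytic, and it remains to check that $F'(0)\neq0$. We have
\[
F'(0)=\Phi(M(a),M(b))+\Phi(M(b),M(a))=(a-b)^2\int h\dd\pi^-,
\]
where
\[
h(q):=\int\frac{(q\wedge q')(q'-q)}{(1+aq)(1+bq)(1+aq')(1+bq')}\,\pi^+(\mathrm dq').
\]
Almost surely, $\pi^+$ has the same support as $\nu$. So the continuous function
$h$ is positive at the bottom of this support and negative at the top, and
$A:=\{h>0\}$ satisfies $0<\nu(A)<1$. Given $\pi^+$, the variable $B:=\pi^-(A)$
has a beta distribution, and is independent of the normalised restrictions of
$\pi^-$ to $A$ and $A^c$. Hence $\int h\dd\pi^-=BY+(1-B)Y'$, where $Y>0\geq Y'$
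and $(Y,Y')$ is independent of $B$. This is almost surely non-zero.
\end{proof}

\subsection{The extremal regime}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Put $T_n(0):=0$, and let $0\leq s<t$. We claim that if the density of a colour
at time $T_n(s)$ converges in probability to $p$, then its density at time
$T_n(t)$ converges in probability to the average of $p$ over $I_t(\cdot)$. Let
$p^*$ be a limit point in distribution of the latter density.

If $v_k>t$, then, by Proposition~\ref{coupling}(b), the expected number of hops
across the cut $i_k$ up to time $T_n(t)$ is at most
$CT_n(t)\exp(-g_{i_k}^\alpha)=o(n)$. So $p^*$ and $p$ have the same integral
over each of the intervals $I_t(x)$.

If $v_k<t$, put $r_n:=\exp(g_{i_k}^\alpha)$. Both $nr_n$ and $T_n(s)$ are
$o(T_n(t))$. So, for any fixed $T$, the time interval
$[T_n(t)-Tnr_n,T_n(t)]$ eventually lies after $T_n(s)$. On this interval we
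apply Section~\ref{sec:est} with $N=k$, for which $\eps_N=0$, $w_k=1$, and the
other barriers have infinite resistance. Let $\lambda^\pm$ be the lengths of the
$k$-cells next to $x_k$. By \eqref{martingale} and \eqref{rep2}, the colour
densities in these two cells are tight, and any limit point $(\bu,\bv)$ solves
\[
\frac{\mathrm d}{\mathrm d\tau}\left(u^\theta-v^\theta\right)
=-\left(\frac1{\lambda^-}+\frac1{\lambda^+}\right)\Psi_k^\theta(\bu,\bv),
\qquad\tau\in[0,T].
\]
Summing over $\theta$ and using \eqref{elliptic}, we get
$|u-v|\leq e^{-c\tau}$. Since $u,v\leq M(z_*)$, \eqref{psi2} shows that
$\Psi_k^\theta=A(u^\theta-v^\theta)+O(|u-v|)$ with $A\geq c$. Hence
$|u^\theta-v^\theta|\leq Ce^{-cT}$ at time $T$, with constants that do not
depend on $T$. As $T$ is arbitrary, $p^*$ has equal averages over the two
$k$-cells next to $x_k$.

By induction on $k$, the average of $p^*$ over any $k$-cell with $v_k<t$ equals
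its average over the interval $I_t(x)$ that contains the cell. The $x_k$ are
dense, so $p^*$ is constant on each $I_t(x)$. This proves the claim, and hence
part (a).

Part (b) follows by applying the claim repeatedly, recolouring at the times
$0,T_n(t_1),\dots,T_n(t_r)$ as in the proof of Theorem~\ref{thm:electron}. For
part (c), we have seen that only $o(n)$ electrons cross a cut with $v_k>t$. In
the other direction, apply (b) at $r$ times just below $t$, chosen so that
$I_{t_j}=I_t$ for all $j$. With probability tending to one as $r\to\infty$, a
sample of $r$ independent uniform points comes within $\delta$ of both endpoints
of the interval.
\end{proof}

\appendix

\section{The limiting equations}\label{app}

Here the $x_k$ are distinct and dense in $(0,1)$, and $\sum_kw_k<\infty$. By
Cauchy--Schwarz, for $u\in\cH$ and $x$ in an $N$-cell $I$,
\begin{equation}\label{trace}
\left|u(x)-\frac1{|I|}\int_Iu\right|\leq\Big(\sum_{k>N}w_k\Big)^{1/2}\cE(u)^{1/2}.
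\end{equation}
The first lemma adapts the classical $L^1$-contraction argument for quasilinear
parabolic equations; see \cite{Otto}, for example.

\begin{lemma}\label{contraction}
Let $u$ be transported by $J_k=w_k^{-1}(A_ku_k^--B_ku_k^+)$, where
$A_k(t),B_k(t)\in[c,C]$, and $\Theta(t):=\sum_k(A_k-B_k)^2/w_k$ is locally
integrable. For the open wire, suppose also that $u$ has zero boundary values.\\
(a) The function $t\mapsto\int_0^1(u_t)_+\dd x$ is non-increasing.\\
(b) For $s<t$,
\[
\|u_t\|_2^2+c\int_s^t\cE(u_r)\dd r\leq\|u_s\|_2^2+C\|u\|_\infty^2\int_s^t\Theta(r)\dd r.
\]
\end{lemma}

\begin{proof}
Let $\mathcal V$ be $\cH$, with zero boundary values for the open wire. With the
norm $(\|u\|_2^2+\cE(u))^{1/2}$, it is a Hilbert space, densely embedded in
$L^2$. Test functions are dense in $\mathcal V$: truncate the series of jumps
and, for the open wire, correct the jump at $x_1$. Since
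$\sum_kw_kJ_k^2\leq C(\cE(u)+\|u\|_\infty^2\Theta)$, we have
$u\in L^2(0,T;\mathcal V)$ and $\partial_tu\in L^2(0,T;\mathcal V')$. Hence
$u\in C([0,T];L^2)$, see \cite[Proposition~III.1.2]{Sho}.

If $\psi'$ is Lipschitz and $\psi'(0)=0$, then
\begin{equation}\label{chain}
\int_0^1\psi(u_t)\dd x-\int_0^1\psi(u_s)\dd x
=\int_s^t\sum_kJ_k\left(\psi'(u_k^+)-\psi'(u_k^-)\right)\dd r.
\end{equation}
To see this, mollify $u$ in time. The time derivatives of the mollifications
converge strongly in $L^2(\mathcal V')$. Their compositions with $\psi'$ are
bounded in $L^2(\mathcal V)$, and so converge weakly there to $\psi'(u)$.

Taking $\psi(y)=y^2$, and writing $w_kJ_k=-A_k\Delta_ku+(A_k-B_k)u_k^+$, gives
(b). For (a), take $\psi'(y)=(y_+/\delta)\wedge1$. Suppose that $u_k^->u_k^+$,
the other case being symmetric, and put $d:=\psi'(u_k^-)-\psi'(u_k^+)\geq0$. The
$k$-th term in \eqref{chain} is $-J_kd$, and it vanishes unless $u_k^->0$ and
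$u_k^+<\delta$. If, in addition, $u_k^+\leq0$, then $J_k\geq0$. If instead
$0<u_k^+<\delta$, then, since $u_k^--u_k^+\geq\delta d$,
\[
-w_kJ_kd\leq\delta d\left(|A_k-B_k|-cd\right)\leq\frac{\delta(A_k-B_k)^2}{4c}.
\]
So the right-hand side of \eqref{chain} is at most $C\delta\int_s^t\Theta$, and
we let $\delta\to0$.
\end{proof}

\begin{lemma}\label{closed}
Let $m^{(j)}$ be solutions of the density equation on $[0,T]$ with
$\sup_j\int_0^T\cE(m^{(j)}_t)\dd t<\infty$. If $m_t^{(j)}\to m_t$ in $L^1$ for
every $t$, then $m$ is a solution, and satisfies the same energy bound.
\end{lemma}

\begin{proof}
The energy bound follows from weak compactness in $L^2(0,T;\cH)$. Apply
\eqref{trace} to $m_t^{(j)}-m_t$, and let $j\to\infty$ and then $N\to\infty$.
This gives $\int_0^T\|m_t^{(j)}-m_t\|_\infty^2\dd t\to0$, so the currents and
the boundary values converge.
\end{proof}

\begin{lemma}\label{linear}
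Let $\mathcal X$ be the Banach space of those $u\in\cH$ for which the norm
$|u(0)|+\sup_k|\Delta_ku|/w_k$ is finite. Let $A_k,B_k\in[c,C]$ satisfy
$|A_k-B_k|\leq Cw_k$. For any $y\in\ell^\infty$ and any prescribed values of
$u(0)$ and $u(1)$, there is exactly one pair $(u,\iota)\in\mathcal X\times\R$
such that
\[
A_ku_k^--B_ku_k^+=w_k(\iota+y_k)\qquad\text{for all }k.
\]
\end{lemma}

\begin{proof}
The function $\Xi(x):=\prod_{x_k\leq x}B_k/A_k$ and its reciprocal belong to
$\mathcal X$, which is closed under multiplication. The equations are equivalent
to
\begin{equation}\label{factor}
\Delta_k(\Xi u)=-\Xi_k^-A_k^{-1}w_k(\iota+y_k).
\end{equation}
These determine $u$ from $u(0)$ and $\iota$. The value $u(1)$ is then an affine
function of $\iota$ with non-zero slope.
\end{proof}

\end{document}
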